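\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\MP}{\mathcal P}
\newcommand{\MQ}{\mathcal Q}
\newcommand{\MM}{\mathcal M}
\newcommand{\MW}{\mathcal W}
\newcommand{\MF}{\mathcal F}
\newcommand{\Fin}{\mathcal F^{\mathrm{in}}}
\newcommand{\Fout}{\mathcal F^{\mathrm{out}}}

\title[Primality and quadratic Gr\"obner bases in any order]{Primality of polyomino ideals with a quadratic Gr\"obner basis in an arbitrary monomial order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a polyomino ideal has a quadratic Gr\"obner basis with respect to some monomial order. We show that it is prime if and only if the polyomino has no descending closed walk of inner intervals. We also determine all thin polyominoes whose ideal has a quadratic Gr\"obner basis: they are those without a twisted closed chain, a condition that can be tested in polynomial time. A thin polyomino with no closed chain at all has a prime ideal with a quadratic Gr\"obner basis.
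\end{abstract}

\maketitle

\section*{Introduction}

Polyomino ideals were introduced by Qureshi \cite{Qu}. They generalize the ideals of $2$-minors of generic matrices and of ladders, and a central problem is to decide which of them are prime. Simple polyominoes are prime \cite{HM,QSS}, and so are rectangles with a convex hole \cite{HQ}. Mascia, Rinaldo and Romeo \cite{MRR1} showed that a zig-zag walk prevents primality and conjectured that it is the only obstruction. This has been confirmed, among other cases, for closed paths \cite{CN} and their dilations \cite{La}. See \cite{NQ} for a survey.

In \cite{MRR2} the same authors approached primality through Gr\"obner bases. Their main theorem has two hypotheses: the set $\MM$ of inner $2$-minors is a Gr\"obner basis for one of eight reverse lexicographic orders, and every vertex avoids one of four local configurations. It concludes that $I_\MP$ is prime. They also described the thin polyominoes for which one of the eight orders works. Wang and Guo \cite{WG} have since proved primality without the hypothesis on the vertices.

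In these results the leading monomials are all diagonal or all anti-diagonal. This is a strong restriction: a thin polyomino is excluded as soon as it contains skew tetrominoes of both slopes. Other orders reach further, see \cite{CNU,KKV}, but then primality is no longer automatic. Indeed, every closed path has a quadratic Gr\"obner basis \cite{CNU}, although not every closed path is prime.

Here we remove the restriction on the order. In Section \ref{sec:pre} we introduce closed walks and closed chains, two relaxations of zig-zag walks. In Section \ref{sec:gb} we characterize the monomial orders for which $\MM$ is a Gr\"obner basis (Proposition \ref{prop:gb}), and we construct a family of orders for which only one local condition has to be checked (Proposition \ref{prop:peel}). We then give a necessary and sufficient condition for the primality of \emph{every} polyomino ideal with a quadratic Gr\"obner basis (Theorem \ref{thm:main}). The primality theorems of \cite{MRR2} and, for collections of cells, of \cite{WG} follow in a few lines (Corollary \ref{cor:WG}). In Section \ref{sec:thin} we classify the thin polyominoes that have a quadratic Gr\"obner basis in some order (Theorem \ref{thm:thin}), and we decide which of them are prime (Corollary \ref{cor:thin}).

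We do not obtain the classification of Theorem \ref{thm:thin} beyond the thin case. Its condition is always necessary, but Example \ref{ex:pinwheel} shows that it is not sufficient for arbitrary collections of cells. Since our walks are more general than zig-zag walks, we make no claim about the conjecture of \cite{MRR1}.

\section{Preliminaries and closed walks}\label{sec:pre}

We use the terminology of \cite{MRR2}. Throughout, $\MP$ is a finite collection of cells of $\mathbb Z^2$, for instance a polyomino, and $V(\MP)$ is its vertex set. A cell is named by its lower left corner, and a proper interval is identified with its set of cells. It is \emph{inner} if all these cells belong to $\MP$. Let $S=\mathbb K[x_v : v\in V(\MP)]$, where $\mathbb K$ is a field. An inner interval $I$ with diagonal corners $a,b$ and anti-diagonal corners $c,d$ gives the inner $2$-minor $x_ax_b-x_cx_d$ and the vector
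\[
\mathbf c(I)=\mathbf e_a+\mathbf e_b-\mathbf e_c-\mathbf e_d .
\]
The set of inner $2$-minors is $\MM$, the ideal it generates is $I_\MP$, and $\equiv$ denotes congruence modulo $I_\MP$.

The vectors $\mathbf c(C)$ of the cells are linearly independent, and $\mathbf c(I)=\sum_{C\in I}\mathbf c(C)$. Distinct inner $2$-minors have no monomial in common. Hence $I_\MP$ has a quadratic Gr\"obner basis for a given order exactly when $\MM$ is a Gr\"obner basis for it. By \cite[Lemma 1.1]{MRR2}, the ideal $(I_\MP:u)$ is prime for some monomial $u$. Thus, if $I_\MP$ is not prime, some variable is a zero divisor on $S/I_\MP$.

\begin{definition}
A \emph{step} from $v$ to $v'$ is an inner interval having $v,v'$ as adjacent corners. A \emph{closed walk} $\MW:I_1,\dots,I_\ell$ consists of steps $I_i$ from $v_i$ to $v_{i+1}$, with indices modulo $\ell$. Repetitions are allowed. Let $z_i$ and $u_i$ be the corners of $I_i$ opposite to $v_i$ and $v_{i+1}$, respectively, and put
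\[
f_\MW=\prod_{i=1}^\ell x_{z_i}-\prod_{i=1}^\ell x_{u_i}.
\]
\end{definition}

The zig-zag walks of \cite{MRR1} are the closed walks in which the intervals are distinct, consecutive intervals meet in a single vertex, and no two $z_i$ lie in a common inner interval. As in \cite{MRR1}, the relations $x_{v_i}x_{z_i}\equiv x_{v_{i+1}}x_{u_i}$ give
\begin{equation}\label{eq:walk}
x_{v_i}x_{z_i}\cdots x_{z_j}\equiv x_{v_{j+1}}x_{u_i}\cdots x_{u_j},
\qquad\text{and so}\qquad x_{v_1}f_\MW\in I_\MP .
\end{equation}

\begin{definition}
Two inner intervals form a \emph{pinch} at a common corner $v$ if they lie in opposite quadrants at $v$ and neither of the two intervals that complete them to a rectangle is inner. The \emph{preferred sign} of the pinch is $-1$ if $v$ is a diagonal corner of the two intervals, and $+1$ otherwise.

A \emph{closed chain} is a closed walk in which $I_i$ and $I_{i+1}$ form a pinch at $v_{i+1}$ for every $i$. It is \emph{twisted} if $I_i=I_j$ for some $i,j$ with $i-j$ odd.
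\end{definition}

A \emph{sign function} $s$ assigns $\pm1$ to each inner interval. It is \emph{admissible} if in every pinch at least one of the two intervals has the preferred sign.

\begin{lemma}\label{lem:sat}
An admissible sign function exists if and only if $\MP$ has no twisted closed chain. This can be decided in time polynomial in $|\MP|$.
\end{lemma}

\begin{proof}
Admissibility is a $2$-satisfiability problem of polynomial size. Its implication digraph has vertices $(I,\pm1)$. A pinch $I,I'$ with preferred sign $g$ contributes the arcs $(I,-g)\to(I',g)$ and $(I',-g)\to(I,g)$. By \cite{APT}, a solution exists if and only if no closed directed walk contains both $(I,1)$ and $(I,-1)$ for some $I$, and this is decidable in linear time in the size of the digraph.

Signs alternate along a directed walk. Hence each interval is entered at a diagonal corner and left at an anti-diagonal one, or conversely. So the closed directed walks are exactly the closed chains equipped with alternating signs.
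\end{proof}

\section{Quadratic Gr\"obner bases and primality}\label{sec:gb}

The sign function of a monomial order takes the value $+1$ on $I$ if the leading monomial of its minor is the diagonal one, and $-1$ otherwise. A monomial is \emph{standard} if no leading monomial of an element of $\MM$ divides it.

\begin{proposition}\label{prop:gb}
Let $<$ be a monomial order with sign function $s$. Then $\MM$ is a Gr\"obner basis for $<$ if and only if $s$ is admissible and the following hold whenever an interval is cut into four blocks by a horizontal and a vertical line.
\begin{enumerate}
\item[(L)] If exactly three blocks $A,B,C$ are inner, with $B$ adjacent to the other two, then $s(A)=s(A\cup B)$ or $s(C)=s(B\cup C)$.
\item[(Q)] If all four blocks are inner, then exactly one of the six monomials in the determinant of the $3\times3$ matrix of their corners is standard.
\end{enumerate}
\end{proposition}

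\begin{proof}
Join two cubic monomials if their difference is a variable times a minor, and direct the edge towards the smaller one. The sinks are the standard monomials. If $\MM$ is a Gr\"obner basis, each connected component has a unique sink. Conversely, by Buchberger's criterion, it is enough to have a unique sink in the component of $x_vx_px_q$ whenever $x_vx_p$ and $x_vx_q$ are distinct leading monomials.

If $p,q$ lie on a common horizontal or vertical line, this component is a triangle, so it has a unique sink. Otherwise the lines through $v,p,q$ determine four blocks, and there are three possibilities.

If only two blocks are inner, they form a pinch. The component is a path on three vertices. It has two sinks exactly when neither block has the preferred sign.

If three blocks are inner, the component is a square, whose edges come from $A$, $B\cup C$, $A\cup B$, $C$ in cyclic order. Two opposite edges point the same way exactly when their intervals have the same sign. An acyclic orientation of a square has a unique sink exactly when some two opposite edges point the same way. This is (L).

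If four blocks are inner, the component consists of the six monomials in (Q).

Each pinch and each configuration in (L) or (Q) gives such a component, so the conditions are also necessary.
\end{proof}

A \emph{strip} of a collection of cells is a maximal horizontal or vertical run of its cells, that is, a \emph{row} or a \emph{column}. It may consist of a single cell.

\begin{definition}
A \emph{peeling} of $\MP$ is a sequence $(\sigma_1,\epsilon_1),\dots,(\sigma_r,\epsilon_r)$ such that $\sigma_k$ is a strip of $\MP\setminus(\sigma_1\cup\dots\cup\sigma_{k-1})$, the $\sigma_k$ cover $\MP$, and $\epsilon_k=\pm1$. Its sign function gives to $I$ the sign of the first $\sigma_k$ having a cell in $I$.
\end{definition}

\begin{proposition}\label{prop:peel}
The sign function of a peeling is the sign function of a monomial order. The set $\MM$ is a Gr\"obner basis for this order if and only if the sign function is admissible.
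\end{proposition}

\begin{proof}
By linear independence there is a weight vector $\mathbf w$ with $\mathbf w\cdot\mathbf c(C)=\epsilon_k(|\MP|+1)^{-k}$ for all $k$ and all $C\in\sigma_k$. Adding a constant, we may take $\mathbf w$ positive. Any monomial order refining $\mathbf w$ has the required sign function.

Consider a configuration as in (L) or (Q), and let $\sigma_k$ be the first strip having a cell in one of its inner blocks. All cells of these blocks are still present when $\sigma_k$ is removed, so $\sigma_k$ runs all the way across their union. By symmetry, assume that $\sigma_k$ is a row.

In (L), name the blocks so that $A$ is beside $B$. If $\sigma_k$ crosses $A\cup B$, then $s(A)=s(A\cup B)$. Otherwise it crosses $C$, and $s(C)=s(B\cup C)$.

In (Q), we may assume after reflections that $\sigma_k$ crosses the upper blocks and that $\epsilon_k=1$. Every minor involving the top row of the matrix then has its diagonal as leading monomial. So a standard monomial among the six must contain the upper left variable. Two of them do, and they are joined by an edge, so at most one is standard. The smallest of the six is standard. Now apply Proposition \ref{prop:gb}.
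\end{proof}

When all the $\epsilon_k$ are equal, this is the criterion of \cite[Theorem 4.1]{Qu} and \cite[Proposition 2.1]{MRR2}.

\begin{definition}
A closed walk is \emph{descending} for $<$ if $x_{v_i}x_{z_i}$ is the leading monomial of the minor of $I_i$ for every $i$, and no product $x_{z_i}x_{z_j}$ is the leading monomial of an inner $2$-minor.
\end{definition}

This notion depends only on the sign function of $<$. We come to the main theorem. The idea of following binomial generators until a cycle closes appears in the work of Fischer and Shapiro on lattice basis ideals \cite{FS}.

\begin{theorem}\label{thm:main}
Let $<$ be any monomial order for which $I_\MP$ has a quadratic Gr\"obner basis. The following are equivalent:
\begin{enumerate}[(1)]
\item $I_\MP$ is prime;
\item $f_\MW\in I_\MP$ for every closed walk $\MW$;
\item $\MP$ has no descending closed walk.
\end{enumerate}
In {\rm(2)} and {\rm(3)} it suffices to consider walks whose vertices $v_i$ are distinct.
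\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). This follows from \eqref{eq:walk}, since $I_\MP$ contains no variable.

(2) $\Rightarrow$ (3). Let $\MW$ be descending. Multiplying the inequalities $x_{v_i}x_{z_i}>x_{v_{i+1}}x_{u_i}$ and cancelling, we get $\prod x_{z_i}>\prod x_{u_i}$. So $f_\MW$ is nonzero and its leading monomial is standard. Hence $f_\MW\notin I_\MP$.

(3) $\Rightarrow$ (1). Suppose that $I_\MP$ is not prime. Then some associated prime $\mathfrak p=(I_\MP:g)$ contains a variable. Replacing $g$ by its normal form, we may assume that its leading monomial $m$ is standard.

Let $x_v\in\mathfrak p$. Since $x_vg\in I_\MP$, the monomial $x_vm$ is not standard. So there is a minor $\pm(x_vx_z-x_{v'}x_u)$ with leading monomial $x_vx_z$ and with $x_z\mid m$. Now $x_{v'}x_u\in\mathfrak p$, and we may choose the notation so that $x_{v'}\in\mathfrak p$. This gives a step from $v$ to $v'$.

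Repeat the construction from $v'$ until some vertex recurs. We obtain a closed walk with distinct vertices in which every $x_{v_i}x_{z_i}$ is a leading monomial and every $x_{z_i}$ divides $m$. The leading monomials of $\MM$ are squarefree and $m$ is standard, so none of them equals $x_{z_i}x_{z_j}$. The walk is therefore descending.
\end{proof}

For each of the eight orders of \cite{MRR2} the sign function is constant. The second assertion below is thus the primality theorem of \cite{MRR2} without its hypothesis on the vertices, first obtained in \cite{WG}. The proof adapts the classical argument for the rank criterion for the Bruhat order.

\begin{corollary}\label{cor:WG}
Every descending closed walk contains intervals of both signs, or else two of its vertices $z_i,z_j$ are opposite corners of an inner interval of the sign it omits. In particular, if $\MM$ is a Gr\"obner basis for an order with constant sign function, then $I_\MP$ is prime.
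\end{corollary}

\begin{proof}
By symmetry, suppose that all intervals of the walk have sign $+1$. Let $h(x,y)$ be the number of indices $i$ such that $I_i$ contains the cell $(x,y)$. The vector $\sum\mathbf e_{z_i}-\sum\mathbf e_{u_i}=\sum\mathbf c(I_i)$ has coefficient
\[
\delta(x,y)=h(x,y)+h(x-1,y-1)-h(x-1,y)-h(x,y-1)
\]
at the vertex $(x,y)$. Translate so that $(0,0)$ is the leftmost of the lowest cells with $h>0$. Then $\delta(0,0)>0$. Let $p>0$ be least with $h(p,0)=0$, and let $q>0$ be least such that $h(j,q)=0$ for some $0\le j<p$. The interval $[(0,0),(p,q)]$ is inner, and
\[
\sum_{j<x\le p,\ 0<y\le q}\delta(x,y)=h(p,q)+h(j,0)>0 .
\]
So two of the $z_i$ are the diagonal corners of an inner interval. Since the walk is descending, that interval has sign $-1$. The last assertion follows from Theorem \ref{thm:main}.
\end{proof}

The equivalence of (1) and (2) holds more widely. It covers, for instance, every $I_\MP$ with a squarefree initial ideal.

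\begin{proposition}
The ideal $I_\MP$ is prime if and only if it is radical and contains $f_\MW$ for every closed walk $\MW$.
\end{proposition}

\begin{proof}
Necessity follows from \eqref{eq:walk}. Suppose that both conditions hold and that $I_\MP$ is not prime. Some minimal prime $\mathfrak p$ then contains a variable. Let $\xi_v$ be the image of $x_v$ in the fraction field $\kappa$ of $S/\mathfrak p$, and let $Z=\{v:\xi_v=0\}$. Draw an arc $v\to v'$ for each step with $v,v'\in Z$ whose corner $z$ opposite to $v$ is not in $Z$. Choose a strongly connected component $Z_0$ that no arc leaves.

Each arc of $Z_0$ lies on a closed directed walk $\MW$. For every such walk, $f_\MW\in\mathfrak p$ gives $\prod\xi_{u_i}=\prod\xi_{z_i}\ne0$. Hence there are nonzero $c_v\in\kappa$, $v\in Z_0$, with $c_v\xi_z=c_{v'}\xi_u$ on every arc of $Z_0$. Define a $\mathbb K$-derivation $D:S\to\kappa$ by $D(x_v)=c_v$ for $v\in Z_0$, and $D(x_v)=0$ otherwise.

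If $D$ is nonzero on a term of a minor, then that minor comes from an arc of $Z_0$, and $D$ takes the same value on its two terms. Thus $D(I_\MP)=0$. Fix $v\in Z_0$. As $I_\MP$ is radical, $tx_v\in I_\MP$ for some $t\notin\mathfrak p$. But $D(tx_v)=tc_v\neq0$ in $\kappa$, a contradiction.
\end{proof}

\section{Thin polyominoes}\label{sec:thin}

A collection of cells is \emph{thin} if it contains no $2\times2$ block. Until Example \ref{ex:pinwheel}, we assume that $\MP$ is thin. Then each inner interval lies in a strip. A cell is \emph{plain} if its row or its column consists of that cell alone, and \emph{crossing} otherwise.

\begin{definition}
A \emph{vertex neck} and a \emph{skew neck} are, up to rotations and reflections, the configurations
\[
\begin{matrix}\cdot&D\\A&\cdot\end{matrix}
\qquad\qquad\text{and}\qquad\qquad
\begin{matrix}\cdot&C&D\\A&B&\cdot\end{matrix}
\]
where letters are cells of $\MP$ and dots are missing cells. The cells $A,D$ are the \emph{tips}, and $B,C$ are the \emph{middle cells}. The \emph{preferred sign} of the neck is $-1$ if the lower tip is to the left of the upper one, and $+1$ otherwise.
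\end{definition}

By thinness, any two adjacent crossing cells are the middle cells of exactly one skew neck. Let $\tau$ be the strip containing the middle cells $B,C$. We write $\Fin(B)$ for the family of inner intervals containing both $A$ and $B$, and $\Fout(B)$ for those containing $A$ but not $B$. The intervals of one family end on one of the two lines bounding $\tau$ lengthwise, and those of the other family end on the other line. The family ending on the line $\lambda$ is denoted by $\MF_\lambda(B)$. The same notation is used for $C$, with $D$ in place of $A$.

Given a sign function, a family \emph{has sign} $g$ if all its members do. A cell is \emph{pure of sign} $g$ if all inner intervals containing it have sign $g$. A neck is \emph{served} if one of its tips is pure of the preferred sign.

\begin{lemma}\label{lem:necks}
\begin{enumerate}[(a)]
\item If an inner interval $R$ in a column $\tau$ belongs to a pinch at one of its lower corners, then at most one cell of $\tau$ lies below $R$. The same holds in the other three directions.
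\item The pinches are the pairs of intervals containing the two tips of a vertex neck, and the pairs in $\MF_\lambda(B)\times\MF_\lambda(C)$ for a skew neck. In both cases the pinch and the neck have the same preferred sign.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that two cells lie below $R$. If the other interval of the pinch has height one, then one completing interval is the cell below $R$, which is inner. If it has larger height, then $\MP$ contains a $2\times2$ block.

(b) The listed pairs are pinches, because each completing interval contains a dot of the picture. Conversely, let $R,R'$ form a pinch at $v$, say with $R$ to the lower left. If the other two cells at $v$ are missing, we have a vertex neck. Otherwise exactly one is present, say the lower right one. That cell is not a whole completing interval, so $R'$ has width at least two or $R$ has height at least two. In each case we obtain the required skew neck.
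\end{proof}

Consequently, a sign function is admissible if and only if all vertex necks are served and, for each skew neck and each of its two lines $\lambda$,
\begin{equation}\label{eq:S}
\MF_\lambda(B)\ \text{or}\ \MF_\lambda(C)\ \text{has the preferred sign.}
\end{equation}
An admissible sign function need not come from a monomial order. The next lemma puts it in a form that a peeling can imitate.

\begin{lemma}\label{lem:normal}
Among the admissible sign functions, let $s$ have the largest number of pure plain cells and, subject to this, the largest number of pure cells. If a skew neck is not served, then all cells of the strip $\tau$ containing its middle cells are pure.
\end{lemma}

\begin{proof}
Assume that $\tau$ is a column. Let $B_0,\dots,B_m$, from bottom to top, be the maximal run of crossing cells of $\tau$ containing the given middle cells. Each $B_i$ has one horizontal neighbour $A_i$, and these lie on alternate sides of $\tau$. Let $e_i$ be the neck with middle cells $B_{i-1},B_i$, and let $g_i$ be its preferred sign. Then $g_{i+1}=-g_i$.

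Call $B_i$ \emph{terminal} if it is an end cell of $\tau$. If $B_i$ is not terminal, the cells above and below $A_i$ are missing, so $A_i$ is plain. A terminal $B_0$ \emph{fails on} $\lambda$ if $\MF_\lambda(B_0)$ does not have sign $g_1$. For a terminal $B_m$ we use $g_m$ instead.

\smallskip
\emph{Step 1. Both $B_0$ and $B_m$ are terminal, each fails on exactly one line, and these two lines differ.}

Otherwise there is a line $\lambda$ such that every terminal $B_i$ fails on $\lambda$ or on neither line. Define $s^*$ as follows: for each non-terminal $B_j$ such that $s$ is constant on $\MF_\lambda(B_j)$, give that constant sign to all intervals containing $A_j$.

By \eqref{eq:S}, each $e_i$ has a middle cell $B_j$ such that $\MF_\lambda(B_j)$ has sign $g_i$. Then $A_j$ is pure of sign $g_i$ for $s^*$. For non-terminal $B_j$ this holds by construction, and for terminal $B_j$ it holds because $B_j$ fails on neither line. So $s^*$ serves all the $e_i$.

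We check that $s^*$ is admissible. Let $R,R'$ form a pinch at $v$, where the sign of $R\ni A_j$ has changed. If $v$ is a vertex of $B_j$, then the pinch is one of those attached to $e_j$ or $e_{j+1}$ in Lemma \ref{lem:necks}(b), and that neck is served. The same applies with $R,R'$ exchanged. In the remaining case, add $B_j$ to $R$ or remove it, so as to obtain $R_0\in\MF_\lambda(B_j)$. Then $s(R_0)=s^*(R)$. Moreover $R_0,R'$ still form a pinch at $v$, since the cells above and below $A_j$ are missing. If the sign of $R'$ has changed, replace it in the same way. The condition for $s^*$ now follows from the one for $s$.

A pure plain cell in the row of $A_j$ lies in a member of $\MF_\lambda(B_j)$, so it stays pure. Since some $e_i$ was not served by $s$, at least one plain cell $A_j$ has become pure. This contradicts the choice of $s$.

\smallskip
Thus $\tau=\{B_0,\dots,B_m\}$. Say that $B_0$ fails on $\lambda_1$ and $B_m$ on $\lambda_2$. Apply \eqref{eq:S} successively, upwards along $\lambda_1$ and downwards along $\lambda_2$. We find that
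\[
\MF_{\lambda_1}(B_i)\ \text{and}\ \MF_{\lambda_2}(B_{i-1})\ \text{have sign}\ g_i\qquad(1\le i\le m).
\]
For a given $i$, these two families are both of type $\Fin$ or both of type $\Fout$. The type alternates with $i$, as does $g_i$. So there is a sign $\epsilon$ such that the displayed families of type $\Fin$ have sign $\epsilon$, and those of type $\Fout$ have sign $-\epsilon$.

The two ends of $\tau$ play symmetric roles, so we discuss the lower one. After a reflection, $A_0$ is to the left of $B_0$, and $g_1=-1$. A pinch at the lower right corner of $B_0$ can only come from a vertex neck with tip $B_0$ and preferred sign $+1$.

\smallskip
\emph{Step 2. One of the following holds:}
\begin{enumerate}[(i)]
\item $\epsilon=-1$ and $\Fin(B_0)$ has sign $-1$;
\item $\epsilon=+1$, $\Fout(B_0)$ has sign $-1$, and $B_0$ is pure of sign $+1$.
\end{enumerate}

Only the purity in (ii) needs proof. Suppose that it fails, and give sign $-1$ to all of $\Fin(B_0)$. Then $A_0$, which was not pure, becomes pure. No pure cell is lost: $B_0$ was not pure of sign $+1$, and every other cell of its row lies in a member of $\Fout(B_0)$.

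The change can harm only pinches at the anti-diagonal corners of an interval $R\in\Fin(B_0)$. At the lower right corner, the vertex neck is served by its other tip. At the upper left corner, the other interval $R'$ also forms a pinch with $R\setminus\{B_0\}$, because the cell above $A_0$ is missing. Since $s(R\setminus\{B_0\})=-1$, we have $s(R')=+1$. The new function is therefore admissible, contradicting the choice of $s$.

\smallskip
\emph{Step 3. All cells of $\tau$ are pure.}

By Step 2 at both ends, every $\Fin(B_i)$ has sign $\epsilon$. Give sign $\epsilon$ to all intervals contained in $\tau$. All cells of $\tau$ are then pure, and no pure cell is lost. By the choice of $s$, it suffices to prove that the new function is admissible.

Let $R\subset\tau$ change sign and form a pinch with $R'$. By symmetry, the pinch is at a lower corner of $R$. By Lemma \ref{lem:necks}(a), the lowest cell of $R$ is $B_1$ or $B_0$.

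If it is $B_1$, then $R'\in\Fout(B_0)$ and the preferred sign is $-1$. This is the new sign of $R$ in case (i), and the sign of $R'$ in case (ii).

If it is $B_0$, we are in case (i), since the sign of $R$ has changed. At the lower left corner, $R$ now has the preferred sign. At the lower right corner, the vertex neck is served by its other tip.
\end{proof}

The following theorem extends \cite[Theorem 3.4]{MRR2} from eight monomial orders to all of them.

\begin{theorem}\label{thm:thin}
Let $\MP$ be thin. The following are equivalent, and can be decided in polynomial time:
\begin{enumerate}[(1)]
\item $I_\MP$ has a quadratic Gr\"obner basis for some monomial order;
\item $\MP$ has no twisted closed chain;
\item $\MP$ has a peeling whose sign function is admissible.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (3) $\Rightarrow$ (1) $\Rightarrow$ (2) hold for every collection of cells, by Propositions \ref{prop:peel} and \ref{prop:gb} and Lemma \ref{lem:sat}. That lemma also gives the running time.

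Assume (2), and choose $s$ as in Lemma \ref{lem:normal}. Let $T$ be the union of the strips of $\MP$ all of whose cells are pure. The cells of such a strip $\tau$ are all pure of sign $s(\tau)$. Take these strips one after another, and peel the remaining pieces of each with that sign.

Next, let $\MQ\neq\emptyset$ be the collection that remains at some stage. It has a cell $E$ that is plain in $\MQ$. Indeed, if the leftmost of its highest cells is crossing, then the right neighbour of that cell is plain, by thinness. The cell $E$ is itself a strip of $\MQ$, and all inner intervals of $\MQ$ containing $E$ lie in a single strip $\rho$ of $\MQ$. Peel $E$ with sign $s(\rho)$, and repeat until no cell is left.

Let $s'$ be the sign function of this peeling. If $R$ contains a cell of $T$, then $s'(R)=s(R)$. Otherwise $s'(R)=s(\rho)$ for an inner interval $\rho\supseteq R$ with no cell in $T$. Hence cells that are pure for $s$ are pure of the same sign for $s'$, and served necks remain served.

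The middle cells of any other neck lie in $T$, by Lemma \ref{lem:normal}. For such a cell $B$, the signs on $\Fin(B)$ are unchanged. If $R\in\Fout(B)$ has no cell in $T$, the corresponding $\rho$ also belongs to $\Fout(B)$. So if $\Fout(B)$ has sign $g$ for $s$, it has sign $g$ for $s'$. Thus \eqref{eq:S} is preserved, and $s'$ is admissible.
\end{proof}

We now show that, in the thin case, closed chains also detect primality.

\begin{lemma}\label{lem:chain}
A shortest closed walk $\MW$ with $f_\MW\notin I_\MP$ is a closed chain.
\end{lemma}

\begin{proof}
Suppose that $I_1,I_2$ do not form a pinch at $v_2$. Give the label $0$ to the horizontal and the vertical line through $v_2$, and the label $k$ to the other two lines bounding $I_k$. Lines $1$ and $2$ may coincide. Write $[ab]$ for the vertex on horizontal line $a$ and vertical line $b$, and also for its variable.

One of the two intervals spanned by $[00],[12]$ and by $[00],[21]$ is inner. If $I_1,I_2$ are in opposite quadrants, this is the failure of the pinch condition. If not, one of these intervals is contained in $I_1$ or $I_2$. After transposing, assume that the first one, $J$, is inner. Then $J\cup I_1$ and $J\cup I_2$ are inner intervals, so
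\[
[10][22]\equiv[12][20],\qquad [11][02]\equiv[01][12].
\]
Put $Z=\prod_{i\ge3}x_{z_i}$ and $U=\prod_{i\ge3}x_{u_i}$. By \eqref{eq:walk}, $x_{v_3}Z\equiv x_{v_1}U$. There are four cases:
\[
\begin{array}{c|c|l}
v_1&v_3&f_\MW\ \text{modulo}\ I_\MP\\\hline
{[01]}&{[02]}&[20]\,([12]Z-[11]U)\\
{[10]}&{[20]}&[01]\,([22]Z-[12]U)\\
{[01]}&{[20]}&[12]\,([20]Z-[01]U)\\
{[10]}&{[02]}&[01][22]Z-[11][20]U
\end{array}
\]
In the first two cases we have a multiple of the binomial of a shorter walk, obtained by merging the two steps, or by deleting them if $v_1=v_3$. In the third we have a multiple of $x_{v_3}Z-x_{v_1}U$. The latter is also true modulo $I_\MP$ in the fourth case if lines $1$ and $2$ coincide in either direction. Each of these contradicts $f_\MW\notin I_\MP$.

So we are in the fourth case, with distinct lines. One step is vertical, the other is horizontal, and $J$ is a single cell by thinness. We may replace $[10]\to[00]\to[02]$ by $[10]\to[12]\to[02]$, keeping the pair $z,u$ of each step. This \emph{switch} exchanges the order of the two steps, preserves $f_\MW$, and is reversible. We have shown that, in every shortest walk, consecutive steps form a pinch or can be switched. In particular, consecutive vertical steps form a pinch, and so point in the same direction.

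Follow the horizontal step as it is switched backwards as far as possible, and then forwards as far as possible. It stays in the column $\tau$ of $J$, and the line $H$ through its corners $z,u$ stays fixed. Its opposite side moves by one unit at each switch. It moves monotonically in each of the two runs, by the remark on vertical steps, so both runs stop. This side never lies on $H$, so we may assume that it is always below $H$. At both extreme positions the interval belongs to a pinch at a lower corner. By Lemma \ref{lem:necks}(a), these positions are on the two lowest horizontal lines of $\tau$. Hence the switch across $J$ is the only one that this step undergoes. The same holds for the vertical step.

It follows that the preceding interval $I_\ell$ forms a pinch at $v_1$ with the first step in both orders. These two first steps therefore lie in the same quadrant at $v_1$. One lies in the column of $J$ and the other in its row, so this is the quadrant containing $J$. Thus $H$ is on the same side of $v_1$ as $J$. In the same way, $H$ is on the same side of $v_3$ as $J$. Since $v_1,v_3$ are opposite corners of the cell $J$, this is impossible.
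\end{proof}

\begin{corollary}\label{cor:thin}
Let $\MP$ be thin with no twisted closed chain. Then $I_\MP$ is prime if and only if $f_\MW\in I_\MP$ for every closed chain $\MW$. In particular, $I_\MP$ is prime and has a quadratic Gr\"obner basis whenever $\MP$ has no closed chain. This is the case if no strip contains tips of necks of both preferred signs.
\end{corollary}

\begin{proof}
Combine Theorems \ref{thm:thin} and \ref{thm:main} with Lemma \ref{lem:chain}. For the last assertion, each interval of a closed chain belongs to pinches of both preferred signs. By Lemma \ref{lem:necks}(b), it contains tips of necks of both signs.
\end{proof}

By comparison, the thin polyominoes covered in \cite{MRR2} are those in which all necks have the same preferred sign.

\begin{example}
Remove from $[0,5]^2$ its four corner cells and the five cells of its central cross. This thin cycle appears in \cite{MRR2} as one for which none of the eight orders works. Peel the top and bottom rows with sign $-1$, then the leftmost and rightmost columns with sign $+1$, and continue arbitrarily. Every neck is served, so $\MM$ is a Gr\"obner basis. The four strips give the closed walk
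\[
(4,4)\to(1,4)\to(1,1)\to(4,1)\to(4,4).
\]
Its vertices $z_i$ are $(1,5),(0,1),(4,0),(5,4)$, and no two of them span an inner interval. So the walk is descending, and we recover that the ideal is not prime.
\end{example}

\begin{example}
Let $\mathcal A$ consist of the cells $(2,1),(5,0),(5,-3),(0,-3)$ and of
\begin{gather*}
J_0=[0,3]\times[0,1],\quad J_1=[3,6]\times[1,2],\quad J_2=[6,7]\times[-3,1],\\
J_3=[0,6]\times[-4,-3],\quad J_4=[-1,0]\times[-3,0].
\end{gather*}
Let a prime denote the half-turn about the vertex $(0,1)$. Adding the cells $(4,2)$, $(4,3)$, $(3,3)$, $(2,3)$, $(1,3)$ to $\mathcal A\cup\mathcal A'$ gives a thin polyomino. In it,
\[
J_0,J_1,J_2,J_3,J_4,J_0,J_0',J_1',J_2',J_3',J_4',J_0'
\]
is a twisted closed chain. Hence its ideal has no quadratic Gr\"obner basis in any monomial order.
\end{example}

Finally, thinness cannot be dropped from Theorem \ref{thm:thin}.

\begin{example}\label{ex:pinwheel}
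Let $\mathcal C$ be the square $[0,2]^2$ together with the cells $(1,2)$, $(2,1)$, $(0,-1)$, $(-1,0)$. Put $p=(0,2)$ and $q=(2,0)$. Let $\mathcal A$ be the union of
\begin{gather*}
J_0=[2,4]\times[-2,0],\quad J_1=[4,5]\times[0,1],\quad J_2=[5,6]\times[-3,0],\\
J_3=[2,5]\times[-4,-3],\quad J_4=[1,2]\times[-3,-2].
\end{gather*}
Let $\mathcal A'$ be its image under the half-turn about $(1,1)$, and let $\MP$ be the collection of cells $\mathcal C\cup\mathcal A\cup\mathcal A'$.

Give sign $-1$ to the subintervals of $J_0,J_3$ and sign $+1$ to those of $J_1,J_2,J_4$, and do the same in $\mathcal A'$. In $\mathcal C$, give sign $+1$ exactly to the intervals having $p$ or $q$ as a corner. No two of these form a pinch, and every pinch inside $\mathcal C$ has preferred sign $-1$. The remaining pinches are at $p$, at $q$, and at the common corners of consecutive $J_i$ and of their images. Each of them contains an interval of the preferred sign. So this sign function is admissible, and $\MP$ has no twisted closed chain.

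Suppose that $\MM$ is a Gr\"obner basis for some order, with sign function $s$. If $s(J_0)=1$, admissibility forces the signs $-1,1,-1,1,-1$ on $J_1,J_2,J_3,J_4,J_0$ in turn, which is absurd. So $s(J_0)=-1$. All intervals of $\mathcal C$ with corner $q$ then have sign $+1$, so $x_q$ divides none of their leading monomials. The same holds for $p$. The steps $p\to(1,2)\to(2,2)\to(2,1)\to q$ give
\[
x_p\,x_{(1,-1)}x_{(2,3)}x_{(3,1)}x_{(-1,0)}\equiv x_q\,x_{(0,-1)}x_{(1,3)}x_{(3,2)}x_{(-1,1)} .
\]
No two of the eight vertices of $\mathcal C$ outside $[0,2]^2$ are opposite corners of an inner interval. Hence both monomials are standard, a contradiction. So $I_\MP$ has no quadratic Gr\"obner basis.
\end{example}

\end{document}
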